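# Exact life-span asymptotics for the nonlinear heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the life-span $T(\lambda\varphi)$ for $u_t=\Delta u+|u|^\alpha u$ on $\mathbb R^N$. For data with a nonnegative homogeneous profile we find the limit of the rescaled life-span for every $\alpha>0$. This proves two conjectures of Tayachi and Weissler, with a rate. We also obtain upper bounds of the sharp order for rough data with no sign or symmetry assumption. At the Fujita exponent, where $\log T$ was known up to a constant factor, we determine $T$ itself up to a factor $1+o(1)$.

## 1. Introduction

Let $N\ge1$, $\alpha>0$, $p=1+\alpha$ and $F(u)=|u|^\alpha u$. We write $u_\varphi$ for the maximal solution, bounded at positive times, of
$$u_t=\Delta u+F(u)\quad\text{in }\mathbb R^N,\qquad u(0)=\varphi,$$
and $T(\varphi)$ for its existence time. The heat kernel is $G_t$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

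Throughout, exponents $\gamma,\gamma'$ lie in $[0,N]\cap[0,2/\alpha)$, and
$$\kappa=\Big(\frac1\alpha-\frac\gamma2\Big)^{-1}.$$
Let $X_\gamma$ be the Morrey space of signed Radon measures with
$$\|\varphi\|_{X_\gamma}=\sup_{t>0}t^{\gamma/2}\|e^{t\Delta}|\varphi|\|_\infty<\infty .$$
Equivalently, $|\varphi|(B(x,r))\le Cr^{N-\gamma}$ for all balls. This scale contains $L^q$ (with $\gamma=N/q$), the finite measures ($\gamma=N$), and the functions with $|x|^{\gamma_0}\varphi\in L^q$, $\gamma_0>0$ ($\gamma=\gamma_0+N/q<N$).

### Best previous results

Tayachi and Weissler [TW23, Theorems 1.1–1.3] proved $T(\lambda\varphi)\ge c\lambda^{-\kappa}$ in these three classes. Their upper bounds require positivity, possibly on a sector of antisymmetry.

Let $\psi=\omega|x|^{-\gamma}$, where $0<\gamma<N$ and $\omega\ge0$ is bounded, nonzero and homogeneous of degree $0$. Theorems 1.7 and 1.9 of [TW23] give
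$$\limsup\lambda^\kappa T(\lambda\varphi)\le\big(\alpha^{1/\alpha}\|e^{\Delta}\psi\|_\infty\big)^{-\kappa}.\tag{1}$$
This holds as $\lambda\to\infty$ if $\varphi\ge\psi1_{\{|x|\le R\}}$, and as $\lambda\to0$ if $\varphi\ge\psi1_{\{|x|\ge R\}}$. In the remarks after their Corollaries 6.4 and 6.5, they conjecture that for these two truncations the limit equals $T(\psi)$. Bounds of type (1) were recently extended to Hardy–Hénon equations, again for nonnegative data [BT].

Other results are as follows.

* Dickstein [D] and Tayachi–Weissler [TW18] obtained exact limits when $(N-2)\alpha<4$. There the limit is shown to be finite for profiles of one sign, on $\mathbb R^N$ or on a sector.
* Mizoguchi and Yanagida [MY98] treated slowly decaying sign-changing data as $\lambda\to0$, under a gradient condition and with a loss $\lambda^{-\varepsilon}$.
* The limit $\lambda^\alpha T(\lambda\varphi)\to\frac1\alpha\|\varphi\|_\infty^{-\alpha}$ as $\lambda\to\infty$ is known for bounded nonnegative data ([GW], [TW23, Theorem 1.6]). See [MY01] for continuous sign-changing data.
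* For $\alpha=2/N$, Lee and Ni [LN] proved $\log T(\lambda\varphi)\asymp\lambda^{-2/N}$ for localized $\varphi\ge0$. Recent extensions such as [TT, To] also determine $\log T$ up to a constant factor.

### New results

**Theorem 1.** Let $\varphi,\psi\in X_\gamma$, with $\psi\ne0$ homogeneous of degree $-\gamma$. Suppose that
$$t^{\gamma/2}\|e^{t\Delta}(\varphi-\psi)\|_\infty\to0\tag{2}$$
as $t\to0$ (respectively $t\to\infty$). Take the limits below as $\lambda\to\infty$ (respectively $\lambda\to0$).

(a) If $\psi\ge0$, then for every $\alpha>0$, and for $\varphi$ of any sign,
$$\lim\lambda^\kappa T(\lambda\varphi)=T(\psi)\in(0,\infty).$$
If also $\varphi-\psi\in X_{\gamma'}$ with $\gamma'<\gamma$ (respectively $\gamma'>\gamma$), the error is $O(\lambda^{\kappa(\gamma'-\gamma)/2})$.

(b) Let $\psi$ have any sign. Assume that on some ball it is a nonzero $L^q$ function, with $q\ge1$ and $q>N\alpha/2$. Then for every $\alpha>0$,
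$$0<T(\psi)\le\liminf\lambda^\kappa T(\lambda\varphi)\le\limsup\lambda^\kappa T(\lambda\varphi)<\infty .$$
If $(N-2)\alpha<4$, the limit exists and equals $T(\psi)$.

Condition (2) holds if $0<\gamma<N$, $|\varphi|\le C|x|^{-\gamma}$, and $r^\gamma\varphi(r\,\cdot)\to\psi$ in distributions as $r\to0$ (respectively $r\to\infty$). Indeed, the heat flows of the rescaled data are equicontinuous and decay uniformly at infinity.

Thus (a) proves both conjectures of [TW23], and the rate applies to both truncations. By comparison, $T(\psi)$ is the optimal constant in (1). It is strictly smaller than the constant displayed there (Section 4). Part (b) covers $\omega|x|^{-\gamma}$ for every nonzero bounded measurable $\omega$ of degree $0$. Its main new assertion is finiteness.

**Theorem 2.** Let $\varphi\in X_\gamma$. Suppose that on an open ball $B$ it is a nonzero $L^q$ function, with $q\ge1$ and $q>N\alpha/2$. Then
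$$\limsup_{\lambda\to\infty}\lambda^\alpha T(\lambda\varphi)\le\frac1{\alpha\|\varphi\|_{L^\infty(B)}^{\alpha}}.$$
In particular, every nonzero $\varphi$ on $\mathbb R^N$ in the Lebesgue or weighted Lebesgue classes of [TW23, Theorems 1.1 and 1.3] satisfies
$$\lim_{\lambda\to\infty}\lambda^\alpha T(\lambda\varphi)=\frac1{\alpha\|\varphi\|_\infty^\alpha},$$
where $1/\infty=0$. No sign, continuity or finite-energy condition is needed.

For the endpoint $\alpha=2/N$, put
$$a=\frac1{4\pi}\Big(1+\frac2N\Big)^{-N/2},\qquad A_N=2\pi N\Big(1+\frac2N\Big)^{N/2},$$
$$\beta_N=\frac{N+2}{N}\int_0^{4/(N+2)^2}\frac{(1-z)^{-N/2}-1}{z}\,dz .$$

**Theorem 3.** Let $\alpha=2/N$. There is $K_N\in(0,\infty)$, depending only on $N$, with the following property. Let $\varphi\in L^\infty$ have any sign, with $\int(1+|x|^\delta)|\varphi|<\infty$ for some $\delta>0$ and $\int\varphi=1$. Then, as $\lambda\to0$,
$$T(\lambda\varphi)=(K_N+o(1))\,e^{J(\varphi)}\,\lambda^{\beta_N}\exp\big(A_N\lambda^{-2/N}\big),$$
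where
$$J(\varphi)=\int_0^\infty\Big(\frac1{1+t}-\frac1a\int_{\mathbb R^N}F(e^{t\Delta}\varphi)\,dx\Big)dt .$$

Any nonzero mass can be normalized to $1$. For $N=2$ the formula reads
$$T(\lambda\varphi)\sim K_2\,e^{J(\varphi)}\,\lambda^{2\log(4/3)}\,e^{8\pi/\lambda}.$$

We work only on $\mathbb R^N$. For sign-changing $\psi$ and $(N-2)\alpha\ge4$, we obtain the sharp order but do not claim that the limit exists.

## 2. Preliminaries and a convexity lemma

We use Weissler's construction of solutions [W]. It rests on the inequality
$$\int_0^te^{(t-s)\Delta}(e^{s\Delta}|\varphi|)^p\,ds\le\Big(\int_0^t\|e^{s\Delta}|\varphi|\|_\infty^\alpha ds\Big)e^{t\Delta}|\varphi| .$$
For $\varphi\in X_\gamma$, this makes the Duhamel map a contraction on $\{|u|\le2e^{t\Delta}|\varphi|\}$ for $t\le c\|\varphi\|_{X_\gamma}^{-\kappa}$. Hence
$$T(\varphi)\ge c\|\varphi\|_{X_\gamma}^{-\kappa},\qquad |u_\varphi(t)-e^{t\Delta}\varphi|\le C\|\varphi\|_{X_\gamma}^\alpha t^{1-\alpha\gamma/2}e^{t\Delta}|\varphi|,\tag{3}$$
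the second bound holding on that time interval. The solution is then continued in $L^\infty$. It agrees with the solutions of [TW23], since both are limits of the same Picard iteration.

Comparison holds between a mild subsolution $u$ and a mild supersolution $v$ if both are bounded in modulus by $e^{t\Delta}g$ for some $0\le g\in X_\gamma$. To see this, apply Gronwall's lemma to $\sup_x (u-v)^+/e^{t\Delta}g$. In particular, $u_{\theta g}\le\theta u_g$ for $g\ge0$ and $0<\theta<1$.

Scaling gives
$$T\big(r^{2/\alpha}\varphi(r\,\cdot)\big)=r^{-2}T(\varphi).\tag{4}$$
So $T(\lambda\psi)=\lambda^{-\kappa}T(\psi)$ if $\psi$ is homogeneous of degree $-\gamma$.

For nonnegative solutions, the use of convexity in such questions goes back to [BP, BC]. The following version allows one datum to change sign.

**Lemma 4.** Let $f,g\in X_\gamma$ with $g\ge0$. Let $0<\theta\le2^{-1/\alpha}$ and $z=|f-g|/\theta$. Then
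$$T(f)\ge\min\Big\{T\Big(\frac g{1-\theta}\Big),T(z)\Big\},\qquad T((1-\theta)g)\ge\min\{T(f),T(z)\}.$$

*Proof.* Put $Z=u_z$. By convexity, $(1-\theta)u_{g/(1-\theta)}+\theta Z$ is a nonnegative supersolution. Its datum is $g+|f-g|\ge|f|$, which gives the first inequality.

For the second, note that $f\ge-\theta z$ and that $-\theta Z$ is a subsolution. Hence $u_f\ge-\theta Z$, and
$$W=(1-\theta)u_f+\theta Z\ge0.$$
The datum of $W$ is at least $(1-\theta)g$, so it suffices to show that $W$ is a supersolution. Where $u_f\ge0$, this is convexity. Where $u_f<0$, we have $W\le\theta Z$, and $2\theta^\alpha\le1$ gives
$$(1-\theta)F(u_f)+\theta Z^p\ge(\theta-\theta^p)Z^p\ge\theta^pZ^p\ge W^p.\qquad\square$$

Write $\varphi_n\rightsquigarrow\psi$ if $(\varphi_n)$ is bounded in $X_\gamma$, $\psi\in X_\gamma$, and $\|e^{t\Delta}(\varphi_n-\psi)\|_\infty\to0$ for each $t>0$. Define
$$T^*(\psi)=\sup\{\limsup T(\varphi_n):\ \varphi_n\rightsquigarrow\psi\}\ \ge T(\psi).$$
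Like $T$, the function $T^*$ satisfies (4) and is invariant under translation and change of sign.

**Lemma 5.** If $\varphi_n\rightsquigarrow\psi$, then $\liminf T(\varphi_n)\ge T(\psi)$, and $u_{\varphi_n}(t)\to u_\psi(t)$ in $L^\infty$ for $0<t<T(\psi)$.

*Proof.* Take any $t_1$ so small that (3) applies to all these data on $(0,t_1]$. The functions
$$d_n(s)=\big\|e^{(t_1-s)\Delta}|u_{\varphi_n}(s)-u_\psi(s)|\big\|_\infty$$
are bounded by $Ct_1^{-\gamma/2}$. Duhamel's formula gives
$$d_n(s)\le\|e^{s\Delta}(\varphi_n-\psi)\|_\infty+C\int_0^sr^{-\alpha\gamma/2}d_n(r)\,dr.$$
By the reverse Fatou lemma and Gronwall's lemma, $\limsup_n d_n\equiv0$. Take $s=t_1$, and then use continuous dependence in $L^\infty$. $\square$

## 3. A blow-up criterion without a sign condition

For $k\ge0$ set
$$[g]_{\gamma,k}=\sup_{0<t\le1,\ x\in\mathbb R^N}t^{\gamma/2}\langle x\rangle^{-k}\,e^{t\Delta}|g|(x).$$

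**Proposition 6.** For every $S>1/\alpha$ there is $\varepsilon=\varepsilon(N,\alpha,\gamma,k,S)>0$ such that
$$f\in L^\infty,\quad[f-1]_{\gamma,k}\le\varepsilon\quad\Longrightarrow\quad T(f)\le S.$$

The point is that $\varepsilon$ does not depend on $\|f\|_\infty$. We must show that large oscillations far away cannot prevent blow-up. The tools are the Giga–Kohn energy [GK85, GK87], a blow-up criterion of the type in [MZ], and an $\varepsilon$-regularity argument in the spirit of [GK89, CDZ].

We also use the standard interior gradient estimate. If $|v_t-\Delta v|\le Cr^{-2}|v|$ in a backward parabolic cylinder of radius $r$, then $|\nabla v|\le C'r^{-1}\sup|v|$ in the cylinder of half the radius.

*Proof.* Assume $[f-1]_{\gamma,k}\le\varepsilon\le1$ and $T(f)>S$, and put $u=u_f$. Constants, and the meaning of "$t$ small", depend only on $N,\alpha,\gamma,k,S$ unless stated otherwise. We write $B_R$ for the closed ball of radius $R$ about $0$.

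**Step 1: energy inequalities.** For $\xi\in\mathbb R^N$, $0<t<s\le S$ and $r=s-t$, define
$$I=r^{2/\alpha}e^{r\Delta}[u(t)^2](\xi),\qquad D=r^{1+2/\alpha}e^{r\Delta}[|\nabla u(t)|^2](\xi),$$
$$P=r^{1+2/\alpha}e^{r\Delta}[|u(t)|^{\alpha+2}](\xi),\qquad E=\frac12\Big(D+\frac I\alpha\Big)-\frac P{\alpha+2}.$$
We write $I_{\xi,s}(t)$, and so on, when needed. Let a dot denote the derivative in $\tau=-\log(s-t)$. The Giga–Kohn identities are
$$\dot E\le0,\qquad \dot I=\alpha D+I-2(\alpha+2)E=\frac{2\alpha}{\alpha+2}P-4E.\tag{5}$$

Jensen's inequality gives $P\ge I^{1+\alpha/2}$. Suppose that at some time $I>2(\alpha+2)E$ or $\frac\alpha{\alpha+2}I^{1+\alpha/2}>2E$. By (5), that inequality persists and $I$ increases strictly from then on. But $I\ge0$, and $I\to0$ as $t\to s$ because $u$ is bounded up to time $s$. Hence neither inequality can occur. Using Jensen's inequality once more, we obtain
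$$I\le2(\alpha+2)E,\qquad I^{1+\alpha/2}\le D+I/\alpha.\tag{6}$$

For small $t$ define
$$\Lambda_t(x)=\int_{t/2}^t\big(|\nabla u(t',x)|^2+t^{-1}u(t',x)^2\big)dt',\qquad Q_t=e^{-|\cdot|}*\Lambda_t .$$
Let $t\le t'<s\le3t$. By monotonicity, $E_{\xi,s}(t')$ is at most the average of $E_{\xi,s}$ over $[t/2,3t/4]$. Since $G_r\le CG_{3t}$ for $t/4\le r\le3t$, this gives
$$I_{\xi,s}(t')\le CE_{\xi,s}(t')\le Ct^{2/\alpha}\,e^{3t\Delta}\Lambda_t(\xi).\tag{7}$$

Now take $s=3t$ and integrate $\alpha D+I=\dot I+2(\alpha+2)E$ in $\tau$ over $t\le t'\le2t$. By (7),
$$e^{t\Delta}\Lambda_{2t}\le Ce^{3t\Delta}\Lambda_t.$$
The functions $e^{r\Delta}e^{-|\cdot|}$, $0<r\le1$, are uniformly comparable to $e^{-|\cdot|}$. Convolving with $e^{-|\cdot|}$, we find a constant $\nu>0$ such that
$$Q_{2t}\le2^\nu Q_t\quad\text{on }\mathbb R^N.\tag{8}$$

**Step 2: induction over dyadic times.** Fix $\sigma>0$, $\mu$ and $K$ with
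$$\mu_0:=\gamma/2+k\sigma<\mu<1/\alpha,\qquad\sigma K>\nu+2\mu,$$
and put $R_t=t^{-\sigma}$. We claim that for all small $t=2^{-j}$,
$$|u|\le t^{-\mu}\quad\text{on }(t/2,t]\times B_{R_t},\tag{9}$$
$$Q_t(\xi)\le t^\nu\max\{R_t/2,|\xi|\}^K\quad\text{for all }\xi.\tag{10}$$

Both statements hold below some threshold depending on $f$, because $|u|+\sqrt t\,|\nabla u|$ is bounded near $t=0$. So assume they hold for all dyadic numbers up to a small $t$. We prove them for $2t$. Put $d=(R_t-R_{2t})/4$, which is a fixed multiple of $t^{-\sigma}$.

*Proof of (10) for $2t$.* By (9) and the gradient estimate, $\Lambda_t\le Ct^{-2\mu}$ on $B_{R_t-1}$. By (10), $\int_{B(y,1)}\Lambda_t\le C(R_t+|y|)^K$ for all $y$. Summing over unit balls gives
$$\int_{|x-\xi|\ge l}e^{-|x-\xi|}\Lambda_t\,dx\le CR_t^Ke^{-l/2}\qquad(|\xi|\le R_t,\ l\ge0).\tag{11}$$
Take $l=d-1$, and use $G_{3t}(x)\le Ce^{-|x|}$ for $|x|\ge1$. We get
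$$Q_t(\xi)+e^{3t\Delta}\Lambda_t(\xi)\le Ct^{-2\mu}\qquad(|\xi|\le R_t-d).\tag{12}$$
For $|\xi|\ge R_t/2$, the bound (10) for $2t$ follows from (8). For $|\xi|<R_t/2$, it follows from (8), (12) and $\sigma K>\nu+2\mu$.

*A first bound up to time $2t$.* On $B_{R_t-d}$ let
$$\zeta(x)=\min\{\sqrt t,\ R_t-d-|x|\}.$$
By (9), $\zeta^{2/\alpha}|u|<1$ at times in $[t/2,t]$. Suppose this quantity first reaches $1$ at a point $(t',\xi)$ with $t<t'\le2t$, and put $r=\zeta(\xi)$.

Then $|u(t',\xi)|=r^{-2/\alpha}$, and $|u|\le(r/2)^{-2/\alpha}$ on $[t'-r^2/4,t']\times B(\xi,r/2)$. By the gradient estimate, $|u(t')|\ge\frac12r^{-2/\alpha}$ on a ball $B(\xi,cr)$. Thus $I_{\xi,t'+r^2}(t')\ge c'>0$. But (7) and (12) bound this quantity by $Ct^{2/\alpha-2\mu}$, a contradiction for small $t$. Therefore
$$|u|\le t^{-1/\alpha}\quad\text{on }[t,2t]\times B_{R_t-2d}.\tag{13}$$

*Proof of (9) for $2t$.* Define a nonincreasing radius $\varrho(s)$ as follows. Put $\varrho(s)=R_{t'}$ for $s\in(t'/2,t']$ with $t'\le t$ dyadic, and $\varrho(s)=R_t-2d$ for $s\in(t,2t]$. Let
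$$\mathcal D=\{(s,x):0<s\le2t,\ |x|\le\varrho(s)\},$$
and let $U(s)=(1-\alpha s)^{-1/\alpha}$ be the solution with datum $1$.

By (9) and (13), $|F(u)-F(U)|\le V(s)|u-U|$ in $\mathcal D$. Here $V(s)=Cs^{-\alpha\mu}$ for $s\le t$ and $V(s)=C/t$ for $s>t$, so $\int_0^{2t}V\le C$. Hence
$$z=\exp\Big(-\int_0^sV\Big)\,|u-U|$$
is a subsolution of the heat equation in $\mathcal D$. We compare it with the supersolution
$$e^{s\Delta}|f-1|+\exp\big((N+1)s+\langle x\rangle-R_{2t}\big).$$

On $|x|=\varrho(s)$ we have $|x|-R_{2t}\ge cs^{-\sigma}$ and $z\le Cs^{-1/\alpha}$. So the supersolution dominates there when $t$ is small. For $s$ below a threshold depending on $f$, we have $|u|\le s^{-\mu}$ on all of $\mathbb R^N$, and so $z\le e^{s\Delta}|f-1|$ at those times. Applying the maximum principle successively on the cylinders that make up $\mathcal D$ gives
$$|u-U|\le C\big(e^{s\Delta}|f-1|+e^{|x|-R_{2t}}\big)\quad\text{in }\mathcal D.\tag{14}$$
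In particular, $|u|\le Ct^{-\mu_0}\le(2t)^{-\mu}$ on $(t,2t]\times B_{R_{2t}}$.

This closes the induction. It also shows that (11) and (14) hold for every small dyadic $t$.

**Step 3: conclusion.** Take a small dyadic $t$, to be fixed below, and let $\varepsilon=e^{-R_t}$. By (14), and the gradient estimate applied to $u-U$,
$$|u-U|+\sqrt t\,|\nabla u|\le Ce^{-R_{2t}/2}\quad\text{on }[t/2,t]\times B_{R_{2t}/4}.$$
By (11), there is $t'\in[t/2,t]$ with
$$\int_{|x|\ge R_{2t}/4}|\nabla u(t')|^2e^{-|x|}dx\le Ct^{-1}R_t^Ke^{-R_{2t}/8}.$$
Since $G_{S-t'}\le Ce^{-|x|}$, it follows that
$$D_{0,S}(t')=o(1),\qquad I_{0,S}(t')\ge S^{2/\alpha}-o(1).$$
Here $o(1)\to0$ as $t\to0$, uniformly in $f$. The second inequality in (6) now gives $S\le1/\alpha+o(1)$. This is false for a sufficiently small $t$ independent of $f$. That choice of $t$ determines $\varepsilon$. $\square$

## 4. Proofs of Theorems 1 and 2

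### Proof of Theorem 2

We prove the stronger statement
$$\limsup_{\lambda\to\infty}\lambda^\alpha T^*(\lambda\varphi)\le\frac1{\alpha\|\varphi\|_{L^\infty(B)}^\alpha}.\tag{15}$$

We may assume $q<\infty$. Almost every $x_0\in B$ is an $L^q$-Lebesgue point of $\varphi$. It suffices to prove the bound $1/(\alpha|\varphi(x_0)|^\alpha)$ at each such point with $\varphi(x_0)\ne0$. After translating and multiplying by a constant, we may assume $x_0=0$, $\varphi(0)=1$ and $B_\rho\subset B$.

Put $\ell=\lambda^{-\alpha/2}$ and $\varphi^\ell=\varphi(\ell\,\cdot)$. By (4), $\lambda^\alpha T^*(\lambda\varphi)=T^*(\varphi^\ell)$. Let $k=N+1$ and $\gamma_1=\max\{\gamma,N/q\}<2/\alpha$, and write $[\cdot]=[\cdot]_{\gamma_1,k}$.

We claim that $[\varphi^\ell-1]\to0$ as $\ell\to0$. Split $|\varphi^\ell-1|=g_1+g_2$ into its parts inside and outside $B_{\rho/\ell}$.

By the Lebesgue point property, $\|g_1\|_{L^q(B_R)}\le CR^{N/q}$ for all $R$, and this norm tends to $0$ for each fixed $R$. Hence $\|\langle\cdot\rangle^{-k}g_1\|_q\to0$. Hölder's inequality and $\langle y\rangle\le2\langle x\rangle\langle x-y\rangle$ give, for $t\le1$,
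$$e^{t\Delta}g_1(x)\le C\langle x\rangle^kt^{-N/(2q)}\|\langle\cdot\rangle^{-k}g_1\|_q .$$
On the support of $g_2$ we have $1\le(\ell|y|/\rho)^k$. So, for $t\le1$,
$$e^{t\Delta}g_2(x)\le C\ell^k\langle x\rangle^ke^{2t\Delta}(|\varphi^\ell|+1)(x)\le C\ell^{k-\gamma}\langle x\rangle^kt^{-\gamma/2}.$$
The claim follows.

Now let $\varphi_n\rightsquigarrow\varphi^\ell$. Note that $[g]\le\|g\|_\infty$, and that $[e^{s\Delta}|g|]\le C[g]$ for $s\le1$. Lemma 5 and (3) therefore give, for small $s$,
$$\limsup_n\,[u_{\varphi_n}(s)-1]\le C[\varphi^\ell-1]+C_\ell s^{1-\alpha\gamma/2}.$$
Fix $S>1/\alpha$. For small $\ell$ and all sufficiently small $s$, Proposition 6 gives $\limsup_nT(\varphi_n)\le s+S$. Thus $T^*(\varphi^\ell)\le S$ for small $\ell$, which proves (15).

In the Lebesgue and weighted Lebesgue classes, (15) applies to every ball whose closure avoids the origin. This gives the upper bound with $\|\varphi\|_\infty$. For bounded $\varphi$, the matching lower bound follows by comparison with the spatially constant solution. $\square$

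### Proof of Theorem 1

Put $r=\lambda^{-\kappa/2}$ and $\varphi_r=r^\gamma\varphi(r\,\cdot)$. By (4), $\lambda^\kappa T(\lambda\varphi)=T(\varphi_r)$. By (2), $\varphi_r\rightsquigarrow\psi$. Lemma 5 gives
$$T(\psi)\le\liminf\lambda^\kappa T(\lambda\varphi)\le\limsup\lambda^\kappa T(\lambda\varphi)\le T^*(\psi).\tag{16}$$

**Part (a).** We first recall Weissler's necessary condition (see [TW23, §5]). For finite $T'\le T(\psi)$ and $x_0\in\mathbb R^N$, let $y(t)=(e^{(T'-t)\Delta}u_\psi(t))(x_0)$. Jensen's inequality gives $y'\ge y^p$ on $(0,T')$. Hence
$$\alpha T'\|e^{T'\Delta}\psi\|_\infty^\alpha\le1 .$$
By homogeneity, $T(\psi)$ is at most the right side of (1), and so it is finite.

If $\psi=\omega|x|^{-\gamma}$ with $\gamma>0$, then $u_\psi(t)$ is nonconstant, so $y'>y^p$. Taking $T'=T(\psi)$ and $x_0$ a maximum point of $e^{T'\Delta}\psi$ shows that the inequality is strict, as stated in the introduction.

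Now let $\varphi_n\rightsquigarrow\psi$, and fix small $s,\theta>0$. By Lemma 5, $f_n=u_{\varphi_n}(s)$ converges uniformly to $g=u_\psi(s)\ge0$. Hence $T(|f_n-g|/\theta)\to\infty$. Also $(1-\theta)g\ge u_{(1-\theta)\psi}(s)$, so
$$s+T((1-\theta)g)\le T((1-\theta)\psi)=(1-\theta)^{-\kappa}T(\psi)<\infty .$$
By Lemma 4, $T(f_n)\le T((1-\theta)g)$ for large $n$. Thus $T^*(\psi)\le(1-\theta)^{-\kappa}T(\psi)$. Letting $\theta\to0$ and using (16) proves the limit.

For the rate, let $\kappa'=(1/\alpha-\gamma'/2)^{-1}$ and
$$\theta=M\lambda^{1-\kappa/\kappa'}=M\lambda^{\kappa(\gamma'-\gamma)/2}\to0.$$
If $M$ is a large constant, (3) gives
$$T(\lambda|\varphi-\psi|/\theta)\ge cM^{\kappa'}\lambda^{-\kappa}>2T(\lambda\psi).$$
Lemma 4, with $f=\lambda\varphi$ and $g=\lambda\psi$, then yields for small $\theta$
$$(1-\theta)^\kappa T(\psi)\le\lambda^\kappa T(\lambda\varphi)\le(1-\theta)^{-\kappa}T(\psi).$$

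**Part (b).** By (15), $T^*(\lambda\psi)=\lambda^{-\kappa}T^*(\psi)$ is finite for large $\lambda$. So $T^*(\psi)<\infty$, and (16) gives the first assertion.

Suppose now that $(N-2)\alpha<4$. We must show that $T^*(\psi)=T(\psi)$. This is continuity of the subcritical blow-up time, as used in [D, TW18]. We give the argument because our data need not decay.

Let $T=T(\psi)$, $u=u_\psi$ and
$$w_\xi(\tau,y)=e^{-\tau/\alpha}u(T-e^{-\tau},\xi+e^{-\tau/2}y).$$
These functions solve $w_\tau=\Delta w-\frac12y\cdot\nabla w-w/\alpha+F(w)$. We use two known facts, valid for solutions of any sign when $(N-2)\alpha<4$.

* The bound $\|u(t)\|_\infty\le C(T-t)^{-1/\alpha}$ holds near $T$ [GMS].
* The only bounded steady states of the $w$-equation are $0$ and $\pm\alpha^{-1/\alpha}$ [GK85].

Comparison with constant solutions gives $\|u(t)\|_\infty\ge(\alpha(T-t))^{-1/\alpha}$. So we can choose $\xi_j$ with $|w_{\xi_j}(j,0)|\ge\frac12\alpha^{-1/\alpha}$. A subsequence of $w_{\xi_j}(j+\cdot,\cdot)$ converges locally to a bounded nonzero solution $w$ defined for all $\tau$.

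The energy is a bounded strict Lyapunov functional along $w$, so $w$ has steady limit points as $\tau\to\pm\infty$. All three steady states have nonnegative energy. If $0$ were a limit point at $-\infty$, the energy would vanish identically, forcing $w\equiv0$. Hence one of $\pm\alpha^{-1/\alpha}$ is a limit point.

A diagonal argument gives $t_j\uparrow T$ and points $x_j$ such that, with $\ell_j^2=\alpha(T-t_j)$,
$$\ell_j^{2/\alpha}u(t_j,x_j+\ell_j\,\cdot)\to\pm1$$
boundedly and locally uniformly. This convergence also holds in $[\cdot]_{0,1}$. Lemma 5 and Proposition 6, with $S=2/\alpha$, give $T^*(\psi)\le t_j+2(T-t_j)$ for large $j$. Let $j\to\infty$. $\square$

## 5. Proof of Theorem 3

Here $\alpha=2/N$, and we may assume $0<\delta\le1$. Constants may depend on $\varphi$ and $\delta$, but not on $\lambda$ or $\varepsilon$.

We follow the mass in self-similar variables, as in the renormalization treatment of marginal nonlinearities [BKL], until it reaches a small value $\varepsilon$. Lemma 4 then shows that the remaining time is universal, up to an error that vanishes with $\varepsilon$.

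**Step 1: setting.** Put $G=G_1$, $\tau=\log(1+t)$ and
$$v(\tau,y)=(1+t)^{N/2}u_{\lambda\varphi}(t,\sqrt{1+t}\,y).$$
Then
$$v(\tau)=\lambda\mathcal S(\tau)\varphi+\int_0^\tau\mathcal S(\tau-s)F(v(s))\,ds,$$
where
$$\mathcal S(\tau)f(y)=\int G_{1-e^{-\tau}}(y-e^{-\tau/2}x)f(x)\,dx .$$
Let $L(f)=\log(1+T(f))$. By (4),
$$L(\lambda\varphi)=\tau+L(v(\tau)).\tag{17}$$

We use the norm $\|f\|=\|f\|_\infty+\int(1+|y|^\delta)|f|$ and the projection $\Pi f=f-G\int f$. The semigroup $\mathcal S$ preserves mass and fixes $G$. Moreover,
$$\|\mathcal S(\tau)f\|\le C\|f\|,\qquad\|\mathcal S(\tau)\Pi f\|\le Ce^{-\delta\tau/2}\|f\|.\tag{18}$$
For $\tau\le1$ these bounds are immediate. For $\tau\ge1$ they follow from $\|G_s(\cdot-h)-G_s\|\le C|h|^\delta$, valid for $\frac12\le s\le1$.

Since $\|F(f)\|\le\|f\|^p$, the integral equation and (18) give, for any datum $f$,
$$L(f)\ge c\|f\|^{-\alpha}.\tag{19}$$

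We have $G^p=aG_{1/p}$ and $\mathcal S(s)G_{1/p}=G_{1-(\alpha/p)e^{-s}}$. Define
$$H=\int_0^\infty\mathcal S(s)\Pi G^p\,ds=a\int_0^\infty\big(G_{1-(\alpha/p)e^{-s}}-G\big)ds.$$
Differentiating the kernel in its time parameter shows that $|H|\le C\langle y\rangle^2G$. From $\int G^\alpha G_r=(4\pi)^{-1}(1+\alpha r)^{-N/2}$ we compute
$$b:=p\int G^\alpha H=pa^2\int_0^\infty\Big[\Big(1-\frac{\alpha^2}{p^2}e^{-s}\Big)^{-N/2}-1\Big]ds=a^2\beta_N .$$

**Step 2: expansion while the mass is small.** Write $v=mG+h$, where $m=\int v$. Then $m(0)=\lambda$, $m'=\int F(v)$, and
$$h(\tau)=\lambda\mathcal S(\tau)\Pi\varphi+\int_0^\tau\mathcal S(\tau-s)\Pi F(v(s))\,ds.\tag{20}$$

We show that $\|v\|\le Mm$ as long as $m\le\varepsilon_0$. Here $M$ is large, and $\varepsilon_0$ is then chosen so that $M^p\varepsilon_0^\alpha\le\delta/(16p)$.

On an interval $[0,\tau]$ where both bounds hold, we have $|m'|\le M^pm^p$. Therefore
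$$|\log m(\tau)-\log m(s)|\le\frac{\delta}{16p}(\tau-s)\qquad(0\le s\le\tau).\tag{21}$$
By (18), (20) and (21),
$$\|h\|\le C\lambda e^{-\delta\tau/2}+CM^pm^p,\tag{22}$$
with $C$ independent of $M$. Hence $\|v\|\le C'm$, with $C'$ independent of $M$. For large $M$, the bound $\|v\|\le Mm$ holds near $\tau=0$ and so persists by continuity. In particular, the solution exists as long as $m\le\varepsilon_0$. We now fix $M$ and work in this range.

Put $\rho=\lambda e^{-\delta\tau/4}$. By (21), $\rho\le me^{-\delta\tau/8}$ and $m^pe^{-\delta\tau/2}\le\rho$. We also have
$$\|F(v)-m^pG^p\|\le Cm^\alpha\|h\|,$$
$$|m(s)^p-m(\tau)^p|\le C(\tau-s)e^{\delta(\tau-s)/8}m(\tau)^{p+\alpha}.$$
Inserting these bounds and (22) into (20) gives
$$\|v-mG-m^pH\|\le C(\rho+m^{p+\alpha}).\tag{23}$$

Let $\alpha_1=\min\{\alpha,1\}$ and $\eta=\alpha\alpha_1$. Taylor's formula gives
$$m'=am^p+pm^\alpha\int G^\alpha h+O\big(m^{\alpha-\alpha_1}\|h\|^{1+\alpha_1}\big).$$
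Combining this with (23),
$$m'=m^p\Big(a+bm^\alpha+O\big(m^{\alpha+\eta}+e^{-\delta\tau/8}\big)\Big).\tag{24}$$

**Step 3: the time needed to reach mass $\varepsilon$.** Decrease $\varepsilon_0$ if necessary. By (24), there is $\tau_0$, independent of $\lambda$, such that $m'\ge am^p/2$ for $\tau\ge\tau_0$.

Fix $\varepsilon<\varepsilon_0$. For small $\lambda$, the mass therefore reaches $\varepsilon$ at a first time $\tau_\varepsilon$. By (21), $\tau_\varepsilon\to\infty$ as $\lambda\to0$.

Note that $A_N=1/(\alpha a)$, and define
$$\Phi(m)=A_Nm^{-\alpha}+\beta_N\log m,\qquad j_\lambda(\tau)=1+\frac d{d\tau}\Phi(m(\tau)).$$
We have $\Phi'(m)=-(am^p)^{-1}(1-\frac bam^\alpha)$. So the terms of order $m^\alpha$ cancel when we use (24), and
$$|j_\lambda|\le C\big(m^{\alpha+\eta}+e^{-\delta\tau/8}\big).$$
For fixed $\tau_1\ge\tau_0$, the bound $m'\ge am^p/2$ then gives
$$\int_{\tau_1}^{\tau_\varepsilon}|j_\lambda|\,d\tau\le C\big(\varepsilon^\eta+e^{-\delta\tau_1/8}\big).$$

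On $[0,\tau_1]$, $v/\lambda\to\mathcal S(\tau)\varphi$ uniformly in norm as $\lambda\to0$. Hence, uniformly there,
$$j_\lambda\to1-\frac1a\int F(\mathcal S(\tau)\varphi).$$
By (18), this limit is $O(e^{-\delta\tau/2})$. Returning to the variables $(t,x)$ shows that its integral over $(0,\infty)$ is $J(\varphi)$. In particular, the integral defining $J(\varphi)$ converges.

Integrate $j_\lambda$ over $[0,\tau_\varepsilon]$, let $\lambda\to0$, and then let $\tau_1\to\infty$. We obtain
$$\limsup_{\lambda\to0}\big|\tau_\varepsilon+\Phi(\varepsilon)-\Phi(\lambda)-J(\varphi)\big|\le C\varepsilon^\eta.\tag{25}$$

**Step 4: the remaining time.** Let
$$g_\varepsilon=(\varepsilon G+\varepsilon^pH)^+ .$$
This function depends only on $N$ and $\varepsilon$. The function $\varepsilon G+\varepsilon^pH$ can be negative only where $\langle y\rangle^2\ge c\varepsilon^{-\alpha}$. Therefore
$$\|g_\varepsilon-\varepsilon G-\varepsilon^pH\|\le C\varepsilon^{p+\alpha}.$$

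For small $\varepsilon$ we have $g_\varepsilon\ge\varepsilon\chi$, with a fixed nonzero $0\le\chi\in C_c(\mathbb R^N)$. The Lee–Ni bound $\log T(\varepsilon\chi)\le C\varepsilon^{-2/N}$ [LN] gives
$$L(g_\varepsilon)\le C\varepsilon^{-\alpha}.\tag{26}$$

Set
$$\theta=\varepsilon^{3\alpha/2},\qquad\varepsilon_\pm=(1-\theta)^{\mp1}\varepsilon,\qquad f_\pm=v(\tau_{\varepsilon_\pm}),\qquad g_\pm=(1-\theta)^{\mp1}g_\varepsilon .$$
For fixed small $\varepsilon$ and sufficiently small $\lambda$, (23) gives $\|f_\pm-g_\pm\|\le C\varepsilon^{p+\alpha}$. So $z_\pm=|f_\pm-g_\pm|/\theta$ satisfies $\|z_\pm\|\le C\varepsilon^{1+\alpha/2}$. By (19) and (26), $T(z_\pm)>T(g_\varepsilon)$ when $\varepsilon$ is small.

Apply the first inequality of Lemma 4 to $(f_-,g_-)$ and the second to $(f_+,g_+)$. This gives
$$T(f_+)\le T(g_\varepsilon)\le T(f_-).$$
By (17),
$$\tau_{\varepsilon_-}+L(g_\varepsilon)\le L(\lambda\varphi)\le\tau_{\varepsilon_+}+L(g_\varepsilon).$$
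Moreover, $|\Phi(\varepsilon_\pm)-\Phi(\varepsilon)|\le C\theta\varepsilon^{-\alpha}=C\varepsilon^{\alpha/2}$. Together with (25), this yields
$$\limsup_{\lambda\to0}\Big|\big[L(\lambda\varphi)-\Phi(\lambda)-J(\varphi)\big]-\big[L(g_\varepsilon)-\Phi(\varepsilon)\big]\Big|\le C(\varepsilon^\eta+\varepsilon^{\alpha/2}).$$

The first bracket does not depend on $\varepsilon$. The second is finite and depends on neither $\lambda$ nor $\varphi$. Letting $\varepsilon\to0$, we see that both brackets converge to the same finite number,
$$\log K_N:=\lim_{\varepsilon\to0}\big[L(g_\varepsilon)-\Phi(\varepsilon)\big],$$
which depends only on $N$. Exponentiating proves Theorem 3. $\square$

## References

[BC] P. Baras, L. Cohen, Complete blow-up after $T_{\max}$ for the solution of a semilinear heat equation, *J. Funct. Anal.* 71 (1987).

[BP] P. Baras, M. Pierre, Critère d'existence de solutions positives pour des équations semi-linéaires non monotones, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 2 (1985).

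[BT] B. Ben Slimene, S. Tayachi, Blow-up and life-span for nonlinear Hardy–Hénon parabolic equations, arXiv:2611.08662.

[BKL] J. Bricmont, A. Kupiainen, G. Lin, Renormalization group and asymptotics of solutions of nonlinear parabolic equations, *Comm. Pure Appl. Math.* 47 (1994).

[CDZ] K.-S. Chou, S.-Z. Du, G.-F. Zheng, On partial regularity of the borderline solution of semilinear parabolic problems, *Calc. Var. Partial Differential Equations* 30 (2007).

[D] F. Dickstein, Blowup stability of solutions of the nonlinear heat equation with a large life span, *J. Differential Equations* 223 (2006).

[GK85] Y. Giga, R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, *Comm. Pure Appl. Math.* 38 (1985).

[GK87] Y. Giga, R. V. Kohn, Characterizing blowup using similarity variables, *Indiana Univ. Math. J.* 36 (1987).

[GK89] Y. Giga, R. V. Kohn, Nondegeneracy of blowup for semilinear heat equations, *Comm. Pure Appl. Math.* 42 (1989).

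[GMS] Y. Giga, S. Matsui, S. Sasayama, Blow up rate for semilinear heat equations with subcritical nonlinearity, *Indiana Univ. Math. J.* 53 (2004).

[GW] C. Gui, X. Wang, Life spans of solutions of the Cauchy problem for a semilinear heat equation, *J. Differential Equations* 115 (1995).

[LN] T.-Y. Lee, W.-M. Ni, Global existence, large time behavior and life span of solutions of a semilinear parabolic Cauchy problem, *Trans. Amer. Math. Soc.* 333 (1992).

[MZ] F. Merle, H. Zaag, A Liouville theorem for vector-valued nonlinear heat equations and applications, *Math. Ann.* 316 (2000).

[MY98] N. Mizoguchi, E. Yanagida, Blowup and life span of solutions for a semilinear parabolic equation, *SIAM J. Math. Anal.* 29 (1998).

[MY01] N. Mizoguchi, E. Yanagida, Life span of solutions with large initial data in a semilinear parabolic equation, *Indiana Univ. Math. J.* 50 (2001).

[TW18] S. Tayachi, F. B. Weissler, The nonlinear heat equation involving highly singular initial values and new blowup and life span results, *J. Elliptic Parabol. Equ.* 4 (2018); arXiv:1712.08213.

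[TW23] S. Tayachi, F. B. Weissler, New life-span results for the nonlinear heat equation, *J. Differential Equations* 373 (2023); arXiv:2211.10465. Numbering follows the arXiv version.

[TT] N. N. Tobakhanov, B. T. Torebek, A note on lifespan estimates for higher-order parabolic equations, arXiv:2512.04428.

[To] B. T. Torebek, New sharp lifespan estimates for a semilinear heat equation with zero-mass sign-changing initial data, arXiv:2609.17318.

[W] F. B. Weissler, Existence and nonexistence of global solutions for a semilinear heat equation, *Israel J. Math.* 38 (1981).
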